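\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Flexible Factorization and the Smooth Types of Exact Lagrangian Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an $h$-principle for exact Lagrangian cobordisms of dimension at least $3$ whose ends need not be loose. A flexible cobordism is an initial piece of a given exact cobordism whenever it is one formally. Hence every exact cobordism whose components all reach the positive end is a flexible cobordism followed by a concordance. Combining this with Li's cobordism functor on microlocal sheaves, we determine all smooth types of Maslov zero cobordisms between the members of an infinite family of Legendrian surfaces. For the unknotted surfaces, these are exactly the complements of one handlebody in another.
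\end{abstract}

\section{Introduction}

\subsection{Motivation and Background}
Let $(Y,\ker\alpha)$ be a closed connected contact manifold of dimension $2n-1$, and give $Y\times\R_r$ the Liouville form $\lambda=e^r\alpha$. An \emph{exact cobordism} from $\Lambda_-$ to $\Lambda_+$ is a properly embedded Lagrangian $L\subset Y\times\R$, cylindrical over the closed Legendrians $\Lambda_\pm$ near $r=\pm\infty$, with $\lambda|_L=df_L$. We require $f_L$ to vanish on the negative end and to be constant on the positive end. A \emph{concordance} is an exact cobordism diffeomorphic to a cylinder.

The \emph{realization problem} asks which smooth cobordisms between two given Legendrians are diffeomorphic, relative to the ends, to exact cobordisms. When $\Lambda_-$ is loose, Eliashberg-Murphy \cite{EMu} reduced it to algebraic topology. When $\Lambda_-$ has an augmentation, Chantraine-Dimitroglou Rizell-Ghiggini-Golovko \cite{CDGG} found Floer theoretic restrictions. Li \cite{Li} constructed a fully faithful functor
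$$\Phi_L:\ Sh_{\Lambda_-}\times_{Loc(\Lambda_-)}Loc(L)\hookrightarrow Sh_{\Lambda_+}$$
and used it to restrict $H^1(L)\to H^1(\Lambda_-)$ for certain Legendrian surfaces. He raised the realization problem in \cite[Section 1.4]{Li}.

Such obstructions give complete answers only if they are matched by an existence theorem in which both ends are prescribed and neither is loose. We prove a theorem of this kind, and show that it matches the obstruction from $\Phi_L$ for a large class of Legendrian surfaces.

\subsection{Main Results}
Throughout, $n\geq3$. We treat cobordisms and fillings together, so $(X,\lambda)$ is either $Y\times\R$ or the standard $\R^{2n}$. In the second case the negative end is empty. The following notion is due to Eliashberg-Ganatra-Lazarev \cite{EGL}.

\begin{definition}\label{flex}
An exact cobordism or filling $V\subset X$ is flexible if $X$ has a Weinstein structure with the following properties. Its Liouville form is $\lambda_V=\lambda+dF$ with $F$ locally constant outside a compact set, and $\lambda_V|_V=0$. Its handles are attached to the negative end in three stages:
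\begin{enumerate}
\item handles of index less than $n$ whose cores lie in $V$ and give a handle decomposition of $V$;
\item handles of index less than $n$ attached away from $V$;
\item handles of index $n$ attached away from $V$, along a link each of whose components is loose in the complement of $V$ and of the other components.
\end{enumerate}
\end{definition}

The ends of a flexible Lagrangian need not be loose, and the boundary of a flexible filling never is. Let $W\subset X$ be $Y\times(-\infty,R]$, or a round ball. We take $W$ so large that $V$ is cylindrical and $\lambda_V=\lambda$ near $\partial W$ and outside $W$. We also write $V$ for $V\cap W$.

\begin{definition}\label{formal}
Let $L\subset X$ be an exact Lagrangian with the same negative end as $V$. A formal embedding of $V$ in $L$ is a smooth embedding $e:W\to X$ with $e^{-1}(L)=V$, together with a homotopy of fiberwise isomorphisms $\Psi_t:TW\to TX$ covering $e$. We require that $\Psi_0=de$, that $\Psi_1$ is symplectic, that $\Psi_t=de$ on $TV$, and that $e$ and $\Psi_t$ are the identity near the negative end.
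\end{definition}

\begin{theorem}\label{main}
Let $V$ be flexible, and let $e$ be a formal embedding of $V$ in an arbitrary exact cobordism or filling $L$. Then $L$ is Hamiltonian isotopic to a concatenation $V\cup C$, where $C$ is an exact cobordism from $\partial_+V$ to $\partial_+L$ that is diffeomorphic to $\overline{L\setminus e(V)}$ relative to its ends.
\end{theorem}

In particular, all the topology of a cobordism can be moved into a flexible piece.

\begin{theorem}\label{factor}
Let $L$ be an exact cobordism or filling, each of whose components meets the positive end. Then $L$ is Hamiltonian isotopic to $V\cup C$, where $V$ is flexible and $C$ is a concordance. One can use the same $V$ for all $L$ that are formally Lagrangian isotopic relative to the negative end, whatever their positive ends.
\end{theorem}

Now let $n=3$. Every compact connected orientable $3$-manifold $M$ with nonempty boundary is a flexible filling in $\R^6$ with vanishing Maslov class \cite[Corollary 4.5]{EGL}. Let $\Lambda_M\subset S^5$ be the boundary of any such filling.

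\begin{theorem}\label{reduce}
Suppose $H^2(M;\Z)=0$, and let $\Lambda\subset S^5$ be any closed connected Legendrian surface. A smooth cobordism $C$ from $\Lambda_M$ to $\Lambda$ is realized by a Maslov zero exact cobordism if and only if $M\cup C$ is realized by a Maslov zero exact filling of $\Lambda$.
\end{theorem}

The hypothesis holds for handlebodies, knot exteriors and homology balls. We call $N$ \emph{admissible} if it is irreducible, its boundary is connected, and $\pi_1N$ has no nontrivial normal subgroup $K$ with $H^1(K;\Q)=0$. The last condition holds for free groups and free-by-$\Z$ groups. Thus handlebodies and exteriors of fibered knots are admissible.

\begin{theorem}\label{classify}
Let $N$ be admissible.
\begin{enumerate}
\item Every Maslov zero exact filling of $\Lambda_N$ is diffeomorphic to $N$ relative to the boundary.
\item Suppose $H^2(M;\Z)=0$. A smooth cobordism $C$ from $\Lambda_M$ to $\Lambda_N$ is realized by a Maslov zero exact cobordism if and only if $M\cup C\cong N$ relative to the boundary.
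\end{enumerate}
\end{theorem}

\begin{theorem}\label{complete}
Let $M$ and $N$ be irreducible with connected boundary. If there are concordances in both directions between $\Lambda_M$ and $\Lambda_N$, for instance if they are Legendrian isotopic, then $M\cong N$. Conversely, if $M\cong N$ and $H^2(M;\Z)=0$, then such concordances exist.
\end{theorem}

\subsection{Relations with Other Works}

\subsubsection{Relation with flexible Lagrangians}
The closest earlier result to Theorem \ref{factor} is Lazarev's \cite[Theorem 1.2]{Laz}, which decomposes a \emph{regular} Lagrangian into a flexible part and a smoothly trivial part. We assume no regularity. Non-regular cobordisms do exist \cite[Section 2]{EGL}, even between fillable knots \cite{DRG}.

The proof of Theorem \ref{main} applies Eliashberg-Murphy's method for embedding flexible Weinstein domains \cite{EMu} in the complement of $L$. When $L$ is itself flexible, the conclusion is close to what the existence and uniqueness theorems of \cite{EGL} provide. The point here is that $L$ is arbitrary.

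\subsubsection{Relation with conormal tori}
Shende \cite{She} recovered a knot group from a sheaf category using the triviality of units in its group ring. Asano-Okamoto \cite{AO} applied Li's functor to cobordisms between conormal tori. Our proof of Theorem \ref{classify}~(1) uses both ideas.

\subsection{Applications to Legendrian Surfaces}
Let $\Lambda_{g,k}\subset S^5$ be the genus $g$ connected sum of $k$ Clifford tori and $g-k$ unknotted tori. These surfaces are studied in \cite{DR1} and \cite{Li}; we view them in the standard sphere. We solve the realization problem whenever the negative end has $k=0$. No hypothesis on orientability or on the Maslov class is needed.

\begin{theorem}\label{weaves}
A smooth cobordism $C$ from $\Lambda_{g,0}$ to $\Lambda_{g',k'}$ is realized by an exact cobordism if and only if $k'=0$ and $H_g\cup C\cong H_{g'}$ relative to the boundary, where $H_g$ is the standard handlebody filling of $\Lambda_{g,0}$. In particular:
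\begin{enumerate}
\item the manifolds that occur as exact cobordisms from $\Lambda_{g,0}$ to the unknot are exactly the connected submanifolds of $S^3$ bounded by a sphere and a surface of genus $g$;
\item the torus $\Lambda_{1,0}$ has infinitely many pairwise non-diffeomorphic hyperbolic exact cobordisms to itself that are homology cobordisms.
\end{enumerate}
\end{theorem}

Write $\Lambda_K$ for $\Lambda_M$ when $M$ is the exterior of a knot $K\subset S^3$.

\begin{corollary}\label{satellite}
Let $K$ be a nontrivial knot and $K'$ a fibered knot. There is a Maslov zero exact cobordism $C$ from $\Lambda_K$ to $\Lambda_{K'}$ with $\pi_1\Lambda_K\to\pi_1C$ injective if and only if, up to mirror image, $K$ is $K'$ or a companion of $K'$.
\end{corollary}

\begin{remark}
These results fall short of solving the realization problem in general. We do not treat the negative ends $\Lambda_{g,k}$ with $k\geq1$, and we do not know whether admissibility is needed in Theorem \ref{classify}. Our classification is up to diffeomorphism, not Hamiltonian isotopy.
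\end{remark}

\subsection{Organization of the Paper}
Section \ref{prelim} states the $h$-principles and the facts on sheaves that we use. Sections \ref{split} and \ref{facsec} prove Theorems \ref{main} and \ref{factor}. Section \ref{dimthree} proves Theorem \ref{reduce}, and Section \ref{rigid} proves Theorems \ref{classify} and \ref{complete}. The applications are in Section \ref{apps}.

\subsection{Conventions}
Hamiltonians are locally constant outside a compact set, so Hamiltonian isotopies fix the ends. When discussing smooth types, we truncate the cylindrical ends. A filling in $\R^{2n}$ can be moved off the origin, and is then a cobordism from $\varnothing$ in $S^{2n-1}\times\R$. It has no closed components, by Gromov's theorem.

Sheaves have coefficients in $\Q$. We write $Loc(L)$ for the dg category of local systems of complexes on $L$, with no finiteness condition. For ordinary local systems $A,B$, the morphisms of degree $i$ are $H^i(L;Hom(A,B))$.

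\section{Preliminaries}\label{prelim}

\subsection{Three $h$-Principles}
A \emph{formal symplectic embedding} between symplectic $2n$-manifolds is an embedding $e$ together with a homotopy of fiberwise isomorphisms from $de$ to a symplectic one. It is \emph{genuine} where this homotopy is constant. The first result is Gromov's $h$-principle for subcritical isotropic embeddings, combined with the isotropic neighborhood theorem.

\begin{theorem}[{\cite[Section 12.4]{EMi}}]\label{gromov}
Let $\Delta$ be an isotropic disk of dimension less than $n$. A formal symplectic embedding that is genuine near $\partial\Delta$ can be deformed to one that is genuine near $\Delta$. The deformation is fixed near $\partial\Delta$, and its underlying isotopy is $C^0$-small and supported near $\Delta$.
\end{theorem}

\begin{theorem}[Eliashberg-Murphy {\cite[Theorem 2.2]{EMu}}]\label{caps}
Let $Z$ be an exact symplectic $2n$-manifold with a negative Liouville end. Let $f:\R^n\to Z$ be a proper embedding that is cylindrical in this end over a loose Legendrian sphere. Suppose $df$ is homotopic to a Lagrangian homomorphism through injective homomorphisms, with compact support. If $n=3$, suppose that $Z\setminus f(\R^n)$ contains arbitrarily large symplectic balls. Then $f$ is isotopic, with compact support, to a Lagrangian embedding.
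\end{theorem}

\begin{theorem}[Eliashberg-Ganatra-Lazarev {\cite[Theorem 4.2, Remark 4.3]{EGL}}]\label{egl}
Let $L\subset X$ be an exact cobordism or filling, each of whose components meets the positive end. Then $L$ is formally Lagrangian isotopic to a flexible one. The formal isotopy is fixed near the negative end, and may move the positive end.
\end{theorem}

The definition of flexibility in \cite{EGL} allows the symplectic form to be deformed and does not order the handles. Moser's argument and the uniqueness theorems for flexible Weinstein structures \cite[Chapters 11 and 14]{CE} bring it to the form of Definition \ref{flex}.

\subsection{The Cobordism Functor}
Let $X$ now be any Weinstein manifold with subanalytic skeleton $\mathfrak c_X$. For a Legendrian $\Lambda\subset\partial_\infty X$, let $\mathcal C(X,\Lambda)$ be the category of all microlocal sheaves on $\mathfrak c_X\cup\Lambda\times\R$ \cite{NS}. Restriction to the end gives a functor $\mathcal C(X,\Lambda)\to Loc(\Lambda)$. It is well defined up to tensoring with a shifted rank one local system.

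\begin{theorem}[Li {\cite[proof of Theorem 3.1, and Section 4.1]{Li}}]\label{li}
Let $L\subset\partial_\infty X\times\R$ be an exact cobordism from $\varnothing$ to $\Lambda$, equipped with Maslov data. There is a fully faithful functor $\Phi_L:Loc(L)\to\mathcal C(X,\Lambda)$ that commutes with restriction to $Loc(\Lambda)$.
\end{theorem}

A Maslov zero Lagrangian in $\R^6$ is orientable, hence spin, and therefore has Maslov data. The next statement is the standard fact that subcritical and flexible handles do not change the category.

\begin{proposition}\label{category}
Let $N\subset\R^6$ be a Maslov zero flexible filling of $\Lambda$, and let $X=(\R^6,\lambda_N)$. Then $\mathcal C(X,\Lambda)\simeq Loc(N)$, compatibly with restriction to $Loc(\Lambda)$.
\end{proposition}
\begin{proof}
We may take the skeleton to be subanalytic \cite[Section 7]{GPS}. The set $\mathfrak c_X\cup\Lambda\times\R$ is the union of $N$ and the stable manifolds of the handles of stages (2) and (3).

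By \cite[Theorem 1.4]{GPS}, the microstalk along the core of a handle of stage (3) is corepresented by its cocore in the partially wrapped Fukaya category $\mathcal W(X,\Lambda)$. These cocores vanish. Indeed, their wrapped Floer algebra is the Chekanov-Eliashberg algebra of the attaching link in the complement of the stop \cite{BEE,EL}, which is acyclic because the link is loose there \cite{Mur}.

Away from $N$, the support of any object is therefore contained in isotropic cells of dimension less than $3$. By involutivity \cite[Theorem 6.5.4]{KS}, the support lies in $N$. Finally, microlocal sheaves on a smooth Lagrangian with Maslov data are local systems \cite{Gui}.
\end{proof}

\section{Proof of the Main Results}

\subsection{Splitting off a Flexible Cobordism}\label{split}
We first make $e$ symplectic near the skeleton of $\lambda_V$, keeping the handles of stages (2) and (3) away from $L$. We then use Liouville flows to enlarge this neighborhood and move it to standard position.

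\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi^t$ be the Liouville flow of $\lambda_V$, which preserves the completed $V$. Let $\mathfrak s$ be the union of the stable manifolds of all zeros of the Liouville field. Let $\mathfrak s'\subset\mathfrak s$ be the part coming from stages (1) and (2). Call $e$ \emph{exact} on an open set if there
\begin{equation}\label{exact}
e^*\lambda-\lambda_V=dG,\qquad G|_V=f_L\circ e,\qquad G=0\text{ near the negative end}.
\end{equation}
All our modifications of $e$ are fixed on $V$ and near the negative end, and preserve the condition $e^{-1}(L)=V$. All neighborhoods are understood to contain a neighborhood of the negative end.

(1)~\emph{A neighborhood of $V$.} Along $V$, the homotopy $\Psi_t$ is constant on $TV$. By the tubular neighborhood theorem, it is the derivative of an isotopy of $e$ that is fixed on $V$. After this isotopy, $de$ is symplectic along $V$. Moser's argument then makes $(e,\Psi_t)$ genuine near $V$. The closed form $e^*\lambda-\lambda_V$ vanishes near the negative end, and restricts to $d(f_L\circ e)$ on $V$. Hence $e$ is exact near $V$.

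(2)~\emph{The subcritical handles.} We treat the handles of stage (2) in order. Outside the region where $e$ is already exact, the stable manifold of the next handle is contained in a compact isotropic disk $\Delta$, and $e$ is exact near $\partial\Delta$. The disk misses $V$, so $e(\Delta)$ misses $L$. By Theorem \ref{gromov} we can make $e$ genuine near $\Delta$, through an isotopy supported away from $L$.

If $\dim\Delta\neq1$, the function $G$ extends over a neighborhood of $\Delta$. If $\dim\Delta=1$, it extends as soon as $\int_\Delta e^*\lambda$ has the right value. We arrange this by a $C^0$-small isotopy of the arc that adds small loops. Every arc is isotropic, so the symplectic germ can be carried along this isotopy.

Thus $e$ is genuine and exact near $\mathfrak s'$, and is still a formal embedding on $W$.

(3)~\emph{The critical handles.} Let $W'$ be a thin Liouville neighborhood of $\mathfrak s'$ on which $e$ is exact. Extend $G\circ e^{-1}$ from $e(W')$ to a compactly supported function $G'$ on $X$. Then $e^*(\lambda-dG')=\lambda_V$ on $W'$.

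Let $D_1,\dots,D_m\cong\R^n$ be the stable manifolds of the handles of stage (3). For each $i$ in turn, consider the open set
$$Z_i=X\setminus\Big(L\cup e(\mathfrak s')\cup\bigcup_{j\neq i}e(D_j)\Big)$$
with the form $\lambda-dG'$. Since $V$ and the $D_j$ are invariant under $\varphi^t$, the set $Z_i\cap e(W')$ is a negative Liouville end. Its contact slice is $\partial W'\setminus(V\cup\bigcup_{j\neq i}D_j)$.

The embedding $e|_{D_i}$ is proper in $Z_i$. It is cylindrical over the attaching sphere of $D_i$, which is loose in this slice by Definition \ref{flex}. The homotopy $\Psi_t|_{TD_i}$ has compact support and ends at a Lagrangian homomorphism. Moreover, $Z_i\setminus e(D_i)$ contains $U\times[R',\infty)$ for a small open set $U$ in the positive contact boundary and a large $R'$. This set contains arbitrarily large balls, namely the translates of one small ball.

By Theorem \ref{caps}, a compactly supported isotopy of $Z_i$ makes $e(D_i)$ Lagrangian. This isotopy is the identity near $L$, near the other disks, and on the image of a thinner $W'$. We shrink $W'$ and pass to the next $i$.

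At the end, the Lagrangian neighborhood theorem extends $e$ from a neighborhood of $\mathfrak s'$ to a symplectic embedding of a neighborhood $O$ of $\mathfrak s$, agreeing with $e$ on the disks. We keep the name $e$ for it. It is exact, because $G$ extends over cells of dimension $n\geq3$. If $O$ is small, then $e^{-1}(L)=V\cap O$.

(4)~\emph{Enlarging the neighborhood.} Choose $T$ with $\varphi^{-T}(W)\subset O$. Extend $G\circ e^{-1}$ from $e(\varphi^{-T}(W))$ to a compactly supported function $G''$, and put $\lambda''=\lambda-dG''$. The Liouville flow $\psi^t$ of $\lambda''$ is complete.

The Lagrangians $\psi^t(L)$ are exact cobordisms with the same ends as $L$. Hence $\psi^T(L)$ is Hamiltonian isotopic to $L$. The embedding
$$e'=\psi^T\circ e\circ\varphi^{-T}:W\to X$$
satisfies $e'^*\lambda''=\lambda_V$ and $e'^{-1}(\psi^T(L))=V$, and it is the identity near the negative end. The part of $V$ outside $\varphi^{-T}(W)$ is a collar. Therefore $\overline{\psi^T(L)\setminus e'(V)}$ is diffeomorphic to the original $\overline{L\setminus e(V)}$, relative to the ends.

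(5)~\emph{Straightening.} We claim that there is a Hamiltonian diffeomorphism $h$ of $X$ with $h\circ e'=\mathrm{id}_W$. For $X=\R^{2n}$, this is the standard fact that symplectic embeddings of a closed ball are unique up to Hamiltonian isotopy.

For $X=Y\times\R$, let $\tau_s$ be translation by $s\geq0$, and put
$$e'_s=\tau_s\circ e'\circ\tau_{-s}|_W.$$
Each form $e_s'^*\lambda-\lambda$ has a primitive that vanishes near the negative end. Since $e'$ is the identity near that end, $e'_s=\mathrm{id}_W$ for large $s$. So $e'_s$ is generated by a Hamiltonian that vanishes near the negative end. Cutting off this Hamiltonian proves the claim.

The Lagrangian $h(\psi^T(L))$ meets $W$ exactly in $V$, so it is a concatenation $V\cup C$. By \eqref{exact}, its primitive is constant on $\partial_+V$. Hence $C$ is an exact cobordism, and its smooth type was identified in step (4).
\end{proof}

\subsection{Factorization}\label{facsec}
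\begin{proof}[Proof of Theorem \ref{factor}]
Let $V$ be a flexible Lagrangian formally isotopic to $L$, as in Theorem \ref{egl}. Take $W$ so large that both are cylindrical outside it.

The formal isotopy consists of proper embeddings $f_s:V\to W$ from the inclusion to a parametrization of $L$, and injective homomorphisms $F_{s,t}$ covering $f_s$. Here $F_{s,0}=df_s$, the map $F_{s,1}$ is Lagrangian, and $F_{s,t}$ is independent of $t$ for $s=0,1$.

Extend $f_s$ to an isotopy $e_s$ of $W$. The symplectic group acts transitively on Lagrangian frames, so $F_{s,1}$ extends to a path of symplectic bundle maps $\Psi_{s,1}$ covering $e_s$, with $\Psi_{0,1}=\mathrm{id}$. Set $\Psi_{s,0}=de_s$ and $\Psi_{0,t}=\mathrm{id}$.

This defines $\Psi$ on three sides of the $(s,t)$-square. By homotopy lifting it extends over the square, with $\Psi_{s,t}|_{TV}=F_{s,t}$. All choices can be made trivial near the negative end. Then $(e_1,\Psi_{1,t})$ is a formal embedding of $V$ in $L$ whose complement is a cylinder, and Theorem \ref{main} applies.

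The argument works for any $L$ formally isotopic to $V$, which proves the last assertion.
\end{proof}

\subsection{Formal Embeddings in Dimension Three}\label{dimthree}
\begin{lemma}\label{formalthree}
Let $M\subset W\subset\R^6$ be a Maslov zero flexible filling with $H^2(M;\Z)=0$. Let $L\subset\R^6$ be a Maslov zero exact filling. Then every smooth embedding $j:M\to L$ extends to a formal embedding of $M$ in $L$.
\end{lemma}
\begin{proof}
Smoothly, the ball $W$ is obtained from a thin tubular neighborhood $W_0$ of $M$ by attaching handles of index at most $3$ away from $M$. The manifold $M$ has the homotopy type of a $2$-complex. Hence, for every abelian group $A$,
\begin{equation}\label{vanish}
H^3(W,W_0;A)\cong H^2(M;A)\cong H^2(M;\Z)\otimes A=0.
\end{equation}

Extend $j$ to a symplectic embedding $e:W_0\to\R^6$ with $e^{-1}(L)=M$. Its derivative $W_0\to Sp(6,\R)$ is trivial on $\pi_1$, because both Maslov classes vanish. Since $\pi_2Sp(6,\R)=0$, the derivative is null-homotopic. It therefore extends to a map $\Psi:W\to Sp(6,\R)$.

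The space $E=\R^6\setminus(L\cup\operatorname{int}e(W_0))$ is simply connected, since $L$ has codimension $3$. By \eqref{vanish} with $A=\pi_2E$, the map $e$ extends continuously over all the handles, with values in $E$.

Let $W_2$ be the union of $W_0$ and the handles of index at most $2$. By the Smale-Hirsch theorem, we can approximate the extension near their cores by an immersion whose derivative is homotopic to $\Psi$ relative to $W_0$. By general position the cores are embedded and disjoint. After shrinking the handles, we obtain a formal symplectic embedding $e$ of $W_2$ with $e^{-1}(L)=M$.

Put $E_2=\R^6\setminus(L\cup\operatorname{int}e(W_2))$. It is obtained from $E$ by deleting neighborhoods of cells of codimension at least $4$. So it is simply connected, and $\pi_2E_2\cong\pi_2E$. The attaching spheres of the $3$-handles therefore bound maps of disks $D_1,\dots,D_m$ in $E_2$.

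Push the belt spheres of the $2$-handles into $E_2$. They have zero intersection numbers with one another. Their intersection numbers with the $D_i$ are the incidence numbers of the handle decomposition. By \eqref{vanish} with $A=\Z$, the coboundary map from $2$-cochains to $3$-cochains is onto. So there are integer combinations $S_1,\dots,S_m\in\pi_3E_2$ of belt spheres with
$$S_l\cdot D_i=\delta_{li},\qquad S_l\cdot S_i=0.$$
Replace $D_i$ by $D_i-\sum_{l>i}(D_i\cdot D_l)S_l$. Distinct disks now have intersection number zero.

Make each disk immersed with an even number of double points, adding a local Whitney kink if necessary. The Whitney trick in the simply connected $6$-manifold $E_2$ then makes the disks embedded and disjoint. The framings of the attaching spheres extend over them, because $\pi_2SO(3)=0$. Thus $e$ extends to an embedding of $W$ with $e^{-1}(L)=M$.

Finally, the homotopy from $de$ to a symplectic bundle map extends over the $3$-handles, because
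$$\pi_3(SO(6)/U(3))=\pi_3(\mathbb{CP}^3)=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduce}]
We have $H_1(M,\partial M)\cong H^2(M;\Z)=0$, so $\Lambda_M$ is connected. If $C$ is a Maslov zero exact cobordism, it follows that $M\cup C$ is a Maslov zero exact filling.

Conversely, let $L$ be a Maslov zero exact filling of $\Lambda$ that is diffeomorphic to $M\cup C$ relative to $\Lambda$. Apply Lemma \ref{formalthree} to the resulting embedding $M\to L$, and then apply Theorem \ref{main}.
\end{proof}

\subsection{Uniqueness of Fillings}\label{rigid}
Let $N$ be irreducible with connected boundary, and let $L$ be a Maslov zero exact filling of $\Lambda=\Lambda_N$. Then $L$ is connected and orientable. Fix a base point in $\Lambda$, and put $\Gamma=\pi_1N$ and $\Pi=\pi_1L$.

The prime decomposition of $L$ gives $\Pi=\Pi_1*\Pi_2$. Here $\Pi_2$ comes from the closed summands that are rational homology spheres, and $\Pi_1$ comes from the other summands. The image of $\pi_1\Lambda$ lies in $\Pi_1$.

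\begin{proposition}\label{surjection}
There is a surjection $\phi:\Gamma\to\Pi_1$, compatible with the maps from $\pi_1\Lambda$, such that $H^1(\ker\phi;\Q)=0$. If $\phi$ is injective, then $L\cong N$ relative to $\Lambda$.
\end{proposition}
\begin{proof}
(1)~\emph{A ring homomorphism.} Theorem \ref{li} and Proposition \ref{category} give a fully faithful functor $\Phi:Loc(L)\to Loc(N)$. After a shift, it commutes with restriction to $\Lambda$ up to a rank one twist. In particular it preserves stalks at the base point, so it takes $\Q\Pi$-modules to $\Q\Gamma$-modules.

The endomorphism ring of the forgetful functor on $\Q\Pi$-modules is $\Q\Pi$. Hence on modules $\Phi$ is restriction along a ring homomorphism
$$f:\Q\Gamma\to\Q\Pi.$$
For $\gamma\in\pi_1\Lambda$, this map sends the image of $\gamma$ in $\Gamma$ to a scalar multiple of its image in $\Pi$.

(2)~\emph{A group homomorphism.} Each summand contributing to $\Pi_1$ is a ball, or $S^1\times S^2$, or is irreducible with positive first Betti number. Its fundamental group is therefore locally indicable \cite{BRW}, and so is the free product $\Pi_1$. By Higman's theorem \cite{Hig}, every unit of $\Q\Pi_1$ is a scalar multiple of a group element.

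Let $p:\Q\Pi\to\Q\Pi_1$ be the projection. It follows that $pf(\gamma)=\chi(\gamma)\phi(\gamma)$ for homomorphisms $\chi:\Gamma\to\Q^\times$ and $\phi:\Gamma\to\Pi_1$. The map $\phi$ is compatible with the maps from $\pi_1\Lambda$.

For a $\Pi_1$-module $A$ we have $\Phi(A)=\chi\otimes\phi^*A$. Applying full faithfulness to the morphisms from the trivial module to $A$ gives
\begin{equation}\label{coh}
H^*(L;A)\cong H^*(N;\phi^*A).
\end{equation}

Take $A$ to be the module of all functions $\Pi_1\to\Q$. Then \eqref{coh} compares the rational cohomology of the principal $\Pi_1$-coverings of $L$ and of $N$. In degree $0$, it shows that the covering of $N$ is connected. So $\phi$ is onto. In degree $1$, it gives
$$H^1(\ker\phi;\Q)\cong H^1(\ker(\Pi\to\Pi_1);\Q).$$
The right side vanishes, because that kernel is generated by conjugates of $\Pi_2$, and $H^1(\Pi_2;\Q)=0$.

(3)~\emph{The injective case.} Suppose that $\phi$ is injective. Then $pf$ is an isomorphism, and the ring endomorphism $u=f(pf)^{-1}p$ of $\Q\Pi$ satisfies $uf=f$. The identity map from $\Q\Pi$ to $u^*\Q\Pi$ is therefore $\Gamma$-linear. Since $\Phi$ is full, it is $\Pi$-linear, which means that $u=\mathrm{id}$. So $p$ is injective, and $\Pi_2=1$. Thus $\phi:\Gamma\to\Pi$ is an isomorphism.

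By the sphere theorem, $N$ is aspherical. Now \eqref{coh} in degree $2$ gives $H^2(\widetilde L;\Q)=0$. The manifold $L$ has the homotopy type of a $2$-complex, so $H_2(\widetilde L;\Z)$ is free abelian, and hence zero. Thus $L$ is aspherical, and it is irreducible by the Poincar\'e conjecture.

The identity of $\Lambda$ now extends to a homotopy equivalence $N\to L$ inducing $\phi$. If $\Lambda$ is a sphere, both manifolds are balls. Otherwise we use Waldhausen's theorem \cite{Wal}, in the form of \cite[Theorem 13.6]{Hem}. It says that a homotopy equivalence between compact orientable irreducible $3$-manifolds with nonempty boundary, which is a homeomorphism on the boundary, is homotopic to a homeomorphism relative to the boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Admissibility forces $\ker\phi=1$, so (1) follows from Proposition \ref{surjection}. Part (2) follows from (1) and Theorem \ref{reduce}.
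\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Given concordances in both directions, $M$ is realized as a Maslov zero filling of $\Lambda_N$, and $N$ as one of $\Lambda_M$. Both are irreducible, so $\Pi_2=1$ in both cases. Proposition \ref{surjection} gives surjections $\pi_1N\to\pi_1M\to\pi_1N$.

The group $\pi_1N$ is finitely generated and residually finite \cite{Hem2}, so the composite is injective. The last assertion of Proposition \ref{surjection} then gives $M\cong N$.

The converse is Theorem \ref{reduce}, applied in each direction to the mapping cylinder of a boundary diffeomorphism that extends to $M\cong N$.
\end{proof}

\section{Examples and Applications}\label{apps}

\subsection{Unknotted Surfaces}
The surface $\Lambda_{g,0}$ is obtained from the unknot by $g$ ambient $0$-surgeries \cite[Section 4.2]{Li}. The trace of such a surgery is a Weinstein $1$-handle with core in the Lagrangian, followed by a cancelling $2$-handle attached away from the Lagrangian (see \cite{DR2} and \cite[Section 2]{EGL}). In dimension $6$ both handles are subcritical. Hence the resulting handlebody $H_g$ is a flexible filling. Its Maslov class vanishes, so we may take $\Lambda_{H_g}=\Lambda_{g,0}$.

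\begin{lemma}\label{maslov}
Every exact filling $L$ of $\Lambda_{g,0}$ has vanishing Maslov class.
\end{lemma}
\begin{proof}
The surface $\Lambda_{g,0}$ has a model in $\R^5$ with $g+1$ transverse Reeb chords \cite{DR1}. By general position we may assume that $L$ lies in the symplectization of $\R^5$. Seidel's isomorphism \cite{DR3}, taken without gradings, identifies $H_*(L;\Z/2)$ with the homology of a complex generated by these chords. So the mod $2$ Betti numbers of $L$ satisfy $1+b_1+b_2\leq g+1$.

On the other hand, $1-b_1+b_2=\frac12\chi(\Lambda_{g,0})=1-g$. Hence $b_2=0$. By duality $H^1(L,\partial L;\Z/2)=0$, and so $H^1(L,\partial L;\Z)=0$. Therefore $H^1(L;\Z)$ injects into $H^1(\Lambda_{g,0};\Z)$, where the Maslov class vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weaves}]
If $C$ is an exact cobordism from $\Lambda_{g,0}$ to $\Lambda_{g',k'}$, then $H_g\cup C$ is an exact filling of $\Lambda_{g',k'}$. For $k'\geq1$ this surface has no augmentation over $\Z/2$ \cite{DR1}, and hence no exact filling. So $k'=0$, and $C$ has vanishing Maslov class by Lemma \ref{maslov}. The main assertion is now Theorem \ref{classify}~(2).

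For (1), the possible manifolds are the complements of genus $g$ handlebodies in a ball. Fox's theorem \cite{Fox} says that a compact connected submanifold of $S^3$ with connected boundary can be re-embedded with a handlebody as its complement. Applying it after capping off the sphere boundary gives (1).

For (2), take a two-bridge link with linking number $1$, other than the Hopf link. Both components are unknotted, so the exterior is the complement of one solid torus in another. It is a homology cobordism because the linking number is $1$. It is hyperbolic by \cite{Men}, since the link is prime, alternating and not a torus link. These links have infinitely many distinct exteriors.
\end{proof}

\subsection{Knot Exteriors}
\begin{proof}[Proof of Corollary \ref{satellite}]
Write $E_K$ for the exterior of $K$. By Theorem \ref{classify}, the cobordisms in question are the complements of embeddings $j:E_K\to\operatorname{int}E_{K'}$.

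Since $K$ is nontrivial, the torus $T=j(\partial E_K)$ is incompressible in $j(E_K)$. So $\pi_1T\to\pi_1C$ is injective exactly when $T$ is incompressible in $E_{K'}$. In that case $T$ is boundary parallel or a companion torus. Accordingly, $j(E_K)$ is the exterior of $K'$ or of a companion of $K'$. Knots are determined up to mirror image by their exteriors \cite{GL}, which proves one direction.

Conversely, the exterior of $K'$, or of any of its companions, embeds in $E_{K'}$ with incompressible boundary.
\end{proof}

\end{document}
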